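\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{A Counting Proof for the Rate Region of the\\
$(4,3,3)$ Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian's characterization of the rate region of $(4,3,3)$ exact-repair
regenerating codes is given an elementary proof. The one bound that goes
beyond the cut-set bound is obtained by counting triples of files that agree
in four prescribed symbols. Six further symbols determine such a triple, and a
single use of the arithmetic--geometric mean inequality finishes the argument.
The converse applies to arbitrary codes, linear or not, and uses no entropy,
submodularity or symmetry reduction. The known layered code supplies all three
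corner points.
\end{abstract}

\section{Introduction}

In the regenerating codes of Dimakis {\em et al.} \cite{Dimakis}, a file of
size $B$ is spread over $n$ nodes of size $\alpha$. Any $k$ nodes must suffice
to read the file, and a lost node must be replaceable by downloading an amount
$\beta$ from each of $d$ others. If the replacement need only preserve these
properties, the best tradeoff between $\alpha$ and $\beta$ is the cut-set
bound \cite{Dimakis}. If it must be an exact copy of the lost node, most points
on that bound cannot be attained \cite{Shah}.

Tian \cite{Tian13} showed that they cannot in general be approached either, by
determining the exact-repair rate region for $(n,k,d)=(4,3,3)$. The heart of
his result is the bound
\begin{align}
3B\leq 4\alpha+6\beta, \label{eqn:tian}
\end{align}
which he derived for symmetrized codes through a long chain of entropy
inequalities found by computer.

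Other proofs of (\ref{eqn:tian}) followed. Sasidharan {\em et al.} \cite{SSK}
and Mohajer and Tandon \cite{MT} obtained it from bounds for general
parameters, and Guo {\em et al.} \cite{GYG} simplified the machine proof.
Tian \cite{Tian26} recently settled all cases with $k=d$, by combining an
ordered repair bound with conditional copies of the node contents. The
shortest proofs of (\ref{eqn:tian}) that we know are the two by Duursma
\cite{Duursma14}, written out in \cite[Appendix A]{Duursma15}. Each adds three
cut-set inequalities and regroups their entropy terms by submodularity.

This paper replaces the entropy calculation by one double count. We consider
triples of files in which the middle file shares three symbols with the first
file and one symbol with the last. There are many such triples by averaging,
and there are few because six symbols suffice to decode all three files
together. Comparing the two estimates gives (\ref{eqn:tian}).

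Two ingredients are borrowed. The grouping of the ten symbols involved is that
of Proof~2 in \cite[Appendix A]{Duursma15}, which builds on \cite{SSK} and is
the closest earlier work. The averaging estimate is a special case of a lemma
of Katz and Tao \cite[Lemma 2.1]{KT}, and is proved below in a few lines. The
contribution here is the joint decoding of three files, which makes all
information inequalities unnecessary.

Section \ref{sec:definition} fixes the model and derives the cut-set bounds
that are needed, and Section \ref{sec:main} states the theorem. Achievability
and the converse occupy Sections \ref{sec:achievability} and
\ref{sec:converse}, and Section \ref{sec:conclusion} contains closing remarks.

\section{Problem Definition}
\label{sec:definition}

\subsection{Exact-Repair Regenerating Codes}

The model is that of \cite{Tian13}. Write $I_n=\{1,\ldots,n\}$, and call the
elements of $I_N$ {\em files}. We say that some symbols {\em determine}
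another if a fixed function computes the latter from the former, whatever the
file.

\begin{definition}
An $(N,K_d,K)$ code, with $N\geq 2$, assigns to each file $m\in I_N$ the
stored symbols $W_i(m)\in I_{K_d}$ and the helper symbols
$S_{i,j}(m)\in I_K$, for distinct $i,j\in I_4$, in such a way that
\begin{enumerate}
\item any three of $W_1,W_2,W_3,W_4$ determine the file;
\item $W_i$ determines $S_{i,j}$;
\item the three symbols $S_{i,j}$, $i\neq j$, determine $W_j$.
\end{enumerate}
\end{definition}

In the notation of (\ref{eqn:tian}), $B=\log N$, $\alpha=\log K_d$ and
$\beta=\log K$, with logarithms to base $2$.

\begin{definition}
\label{def:region}
The rate region $\mathcal{R}$ consists of the pairs $(\bar\alpha,\bar\beta)$
such that, for every $\epsilon>0$, some code has
$\alpha/B\leq\bar\alpha+\epsilon$ and $\beta/B\leq\bar\beta+\epsilon$.
\end{definition}

\subsection{Review of the Cut-Set Bounds}

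By conditions 2) and 3), we can compute $W_j$ as soon as we know, for each
$i\neq j$, either $W_i$ or $S_{i,j}$. We call this {\em repairing node $j$}.
Each of the following lists determines the file, since the indicated repairs
produce three stored symbols:
\begin{align}
&W_2,\,W_3,\,W_4 &&\text{(no repair)},\label{list:a}\\
&S_{1,2},\,W_3,\,W_4 &&\text{(repair node 2)},\label{list:b}\\
&W_1,\,S_{2,3},\,S_{2,4},\,S_{3,4} &&\text{(repair 4, then 3)},\label{list:c}\\
&\text{all }S_{i,j}\text{ with }i<j &&\text{(repair 4, then 3, then 2)}.
\label{list:d}
\end{align}
Counting the possible values of (\ref{list:a}), (\ref{list:b}) and
(\ref{list:d}) gives three of the cut-set bounds of \cite{Dimakis}:
\begin{align}
N\leq K_d^3,\qquad N\leq K_d^2K,\qquad N\leq K^6. \label{eqn:cutset}
\end{align}

\section{Main Result}
\label{sec:main}

\begin{theorem}[Tian \cite{Tian13}]
\label{thm:main}
A pair $(\bar\alpha,\bar\beta)$ belongs to $\mathcal{R}$ if and only if
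\begin{align*}
3\bar\alpha\geq1,\quad 2\bar\alpha+\bar\beta\geq1,\quad
4\bar\alpha+6\bar\beta\geq3,\quad 6\bar\beta\geq1.
\end{align*}
\end{theorem}

\section{Achievability Proof}
\label{sec:achievability}

We use the layered code of \cite{Layered}. Fix $\ell\in\{2,3,4\}$. Give each
set of $\ell$ nodes its own $\ell-1$ file bits, append their parity, and store
one of the resulting $\ell$ bits at each node of the set. To help node $j$,
node $i$ sends its bit from every set that contains both $i$ and $j$. Each
lost bit is the sum modulo $2$ of the other bits of its set, so repair is
exact. In particular, any three nodes recover the fourth, and hence the file.

For $\ell=4,3,2$, the parameters $(B,\alpha,\beta)$ are $(3,1,1)$, $(8,3,2)$
and $(6,3,1)$. Thus $\mathcal{R}$ contains
\begin{align*}
\left(\tfrac13,\tfrac13\right),\qquad
\left(\tfrac38,\tfrac14\right),\qquad
\left(\tfrac12,\tfrac16\right).
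\end{align*}
Running several copies of two codes side by side adds their parameters. This
yields a dense set of points on the segment joining their normalized pairs,
and Definition \ref{def:region} then puts the whole segment in $\mathcal{R}$.
The first two points above lie on $2\bar\alpha+\bar\beta=1$, and the last two
lie on $4\bar\alpha+6\bar\beta=3$. Every pair satisfying the inequalities of
Theorem \ref{thm:main} is therefore, in both coordinates, at least some point
of these two segments, and so belongs to $\mathcal{R}$. \done

\section{Converse Proof}
\label{sec:converse}

In view of (\ref{eqn:cutset}), the remaining task is to show that
$N^3\leq K_d^4K^6$.

\subsection{Decoding Three Files Together}

\begin{definition}
A triple $(x,y,z)$ of files, not necessarily distinct, is {\em linked} if $x$
and $y$ have the same $(W_4,S_{1,3},S_{2,3})$, and $y$ and $z$ have the same
$W_2$.
\end{definition}

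\begin{prop}
\label{prop:decode}
A linked triple is determined by the six symbols
\begin{align*}
S_{1,2}(x);\quad W_3(y),\,S_{1,4}(y),\,S_{2,4}(y);\quad W_1(z),\,S_{3,4}(z).
\end{align*}
\end{prop}

\noindent{\em Proof.} Repairing node 3 from $(W_4,S_{1,3},S_{2,3})$ shows that
$x$ and $y$ also have the same $W_3$. Since $y$ and $z$ have the same $W_2$,
they have the same $S_{2,3}$ and $S_{2,4}$. Now decode as follows.
\begin{enumerate}
\item Repair node 4 of $y$ from its three given symbols. We now know $W_3$ and
$W_4$ for $y$, and hence for $x$.
\item Recover $x$ by (\ref{list:b}). This reveals $S_{2,3}$, which is common
to all three files.
\item Recover $z$ by (\ref{list:c}), using $S_{2,4}(z)=S_{2,4}(y)$. This
reveals $W_2(z)=W_2(y)$.
\item Recover $y$ by (\ref{list:a}). \done
\end{enumerate}

\subsection{Converse Proof of Theorem \ref{thm:main}}

For a file $y$, let $p(y)\geq1$ be the number of files with the same
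$(W_4,S_{1,3},S_{2,3})$ as $y$, and let $q(y)\geq1$ be the number with the
same $W_2$. Then
\begin{gather*}
\sum_{y}\frac1{p(y)}\leq K_dK^2,\qquad \sum_{y}\frac1{q(y)}\leq K_d,\\
\sum_{y}p(y)q(y)\leq K_d^2K^4.
\end{gather*}
Indeed, the first two sums count the values taken by $(W_4,S_{1,3},S_{2,3})$
and by $W_2$, since the files sharing a value contribute $1$ in total. The
third sum counts the linked triples, so Proposition \ref{prop:decode} bounds
it.

By the arithmetic--geometric mean inequality, each sum is at least $N$ times
the geometric mean of its $N$ terms. The three geometric means have product
$1$, because $\frac1p\cdot\frac1q\cdot pq=1$. Multiplying the three bounds
therefore gives
\begin{align}
N^3\leq K_d^4K^6. \label{eqn:key}
\end{align}
Take logarithms in (\ref{eqn:cutset}) and (\ref{eqn:key}), divide by $\log N$,
and let $\epsilon\to0$ in Definition \ref{def:region}. The four inequalities
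of Theorem \ref{thm:main} follow. \done

\subsection{The Counting Approach}

The proof uses each of the four stored symbols and each of the six symbols
$S_{i,j}$ with $i<j$ exactly once, either in a link or in the decoding. This
accounts for the coefficients $4$ and $6$ in (\ref{eqn:tian}), and the three
files account for the coefficient $3$. The gain over the cut-set bound comes
from using each link in both directions. The file $y$ passes $(W_3,W_4)$ to
$x$ and gets back $S_{2,3}$. It then passes $(S_{2,3},S_{2,4})$ to $z$ and
gets back $W_2$.

Duursma's Proof~2 \cite[Appendix A]{Duursma15} is also only a few lines long,
and the simplification claimed over it lies in what has to be known and
checked. That proof passes through twelve distinct entropy terms, which are
combined by the chain rule, two conditional submodularity steps and repeated
subadditivity. The present proof has three sums, each bounded by the size of
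an alphabet, and one classical inequality. It needs nothing beyond the
reasoning that gives (\ref{eqn:cutset}) and the comparison of two means.

In probabilistic terms, $x$ and $z$ play the role of conditional copies of
$y$, a device that goes back to Zhang and Yeung \cite{ZY} and is applied to
regenerating codes in \cite{Tian26}. There the copies are of lists of node
contents, and they enter further entropy estimates. Here whole files are
copied and then simply decoded.

\section{Conclusion}
\label{sec:conclusion}

The $(4,3,3)$ exact-repair rate region follows from a parity-check
construction and a count of linked triples of files. The count also covers
codes that make errors. If all reconstructions and repairs succeed for a
fraction $\delta$ of the files, the argument applies to those files alone, and
(\ref{eqn:cutset}) and (\ref{eqn:key}) hold with $\delta N$ in place of $N$.
The region is therefore unchanged when the error probability tends to zero, as
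remarked in \cite{Tian13}, and also when it stays bounded away from one as
$N\to\infty$.

We have treated only the case of four nodes. Whether the general theorem of
\cite{Tian26} has an equally short counting proof is left open.

\end{document}
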